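# Dispersionless Hirota Equations of $N$-Component BKP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-component BKP hierarchy is built from $N$ neutral fermions, and its dispersionless limit is known for $N=1,2$. We treat every $N\ge3$. The usual quasi-classical ansatz then gives only sums of one- and two-component solutions. An ansatz with $g=\lceil N/2\rceil-1$ fast phases couples all components, and leads to dispersionless Hirota equations written in theta functions of genus $g$. For regular formal solutions, these equations are equivalent to Hamilton–Jacobi equations on a moving hyperelliptic curve, which is derived rather than assumed. Conversely, every such solution is the limit of a $\tau$-function.

*Key words:* BKP hierarchy; Hirota equation; dispersionless limit; hyperelliptic curve

## 1 Introduction

The BKP hierarchy [1] is the variant of the KP hierarchy that comes from a neutral fermion. Kac and van de Leur [2, 3] formulated it for any number $N$ of neutral fermions, and we call this system the $N$-BKP hierarchy. For $N\le2$ it has a single $\tau$-function. For $N\ge3$ the zero modes of the fermions turn the $\tau$-function into a spinor.

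The dispersionless limit for $N=1$ goes back to Takasaki [4], and its Hirota form to Bogdanov and Konopelchenko [5]. Takasaki [6] found the dispersionless Hirota equations for $N=2$ and proved their equivalence with Hamilton–Jacobi equations; see also [7].

More is known for charged fermions. Takasaki and Takebe [8] identified the limit of the multi-component KP hierarchy with the universal Whitham hierarchy of genus zero. Recently, Savchenko and Zabrodin [9, 10] treated the multi-component DKP and "large" BKP hierarchies. In each case the limit contains an algebraic curve of genus zero or one. To our knowledge, the limit for three or more neutral fermions has not been determined.

Our purpose is to extend the result of [6] to all $N$ and to prove a converse. We first show that the ansatz of [6] never couples more than two components. We then read the $2^g$ components of the spinor as the characteristics of second order theta functions. The resulting dispersionless Hirota equations force the existence of a hyperelliptic curve of genus $g$, with one Weierstrass point for each component. They are equivalent to Hamilton–Jacobi equations on this curve. Finally, every regular solution lifts to a $\tau$-function, so no equation has been missed.

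Several ideas are borrowed. The Hamilton–Jacobi equations are a hyperelliptic form of Krichever's Whitham hierarchy [11], and Hirota-type equations on a given curve of higher genus appear in [12]. Our ansatz is modeled on the sums over filling fractions in [13, 14], where the curve is an input. Van Geemen [15] related spinors to hyperelliptic theta functions. We recognize the curve by the theorem of Mumford and Poor [16, 17]. The lifting uses $W$-symmetries, whose quasi-classical limit was studied in [4]; for the KP hierarchy a lifting was constructed in [19].

We work with formal power series and make no claim of convergence in the Planck constant. Non-regular solutions, and ansätze with more than $g$ phases, are not classified.

Sections 2 and 3 describe the hierarchy and its symmetries. Sections 4 and 5 derive the dispersionless Hirota equations and state the main theorem. Sections 6 and 7 deal with Hamilton–Jacobi and Lax equations. Section 8 reconstructs the $\tau$-function.

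## 2 Tau functions and bilinear equations

Let $N=2g+1$ or $2g+2$. The times are $T_{a,n}$ with $1\le a\le N$ and $n=1,3,5,\dots$. Those with a fixed $a$ form a *sector*. Put $\xi_a(T,z)=\sum_nT_{a,n}z^n$, and let $[z^{-1}]_a$ be the vector with entries $z^{-n}/n$ in sector $a$ and zeros elsewhere. For odd $N$ we set $\xi_{2g+2}=0$ and $[z^{-1}]_{2g+2}=0$. The symbol $\oint\frac{dz}{2\pi iz}$ takes the constant term in $z$.

The $\tau$-function is a vector $\tau=(\tau_\varepsilon)$, $\varepsilon\in(\mathbb Z/2)^g$, with values in $V=\mathbb C^{2^g}$. A *characteristic* is a pair $\eta=(\alpha,\beta)$ of vectors in $\{0,1\}^g$, added modulo 2. Define
$$\langle\eta,\eta'\rangle=\alpha\cdot\beta'+\alpha'\cdot\beta,\qquad (W_\eta f)_\varepsilon=(-1)^{\beta\cdot\varepsilon}f_{\varepsilon+\alpha}.$$
The matrices $W_\eta$ are orthogonal, form a basis of $\operatorname{End}V$, and satisfy
$$W_\eta W_{\eta'}=(-1)^{\langle\eta,\eta'\rangle}W_{\eta'}W_\eta,\qquad W_\eta^2=(-1)^{\alpha\cdot\beta}.$$
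With the unit vectors $e_1,\dots,e_g$, put
$$\eta_{2j-1}=(e_j,\,e_1+\dots+e_{j-1}),\qquad \eta_{2j}=(e_j,\,e_1+\dots+e_j),$$
$$\eta_{2g+1}=(0,\,e_1+\dots+e_g),\qquad\eta_{2g+2}=0.$$
These span all characteristics and add up to zero. Moreover $\langle\eta_a,\eta_b\rangle\equiv1$ for distinct $a,b\le2g+1$.

The $N$-BKP hierarchy is the equation
$$\sum_{a=1}^{2g+2}(-1)^{a+1}\oint\frac{dz}{2\pi iz}e^{\xi_a(T'-T,z)}\,W_{\eta_a}\tau(T'-2[z^{-1}]_a)\otimes W_{\eta_a}\tau(T+2[z^{-1}]_a)=0.\tag{2.1}$$
For $N=2$ it is the bilinear equation of [6].

To obtain scalar equations, apply the linear forms $f\otimes f'\mapsto f\cdot W_\eta f'$. Set
$$\sigma_a(\eta)=(-1)^{a+1+\langle\eta_a,\eta\rangle},\qquad m(\eta)=\frac14\sum_{a=1}^{2g+2}\sigma_a(\eta),$$
$$(L_\eta f)(y)=\sum_{a=1}^{2g+2}\sigma_a(\eta)\oint\frac{dz}{2\pi iz}e^{\xi_a(y,z)}f(y-4[z^{-1}]_a).$$
Then (2.1) is equivalent to
$$L_\eta\bigl(\tau(T+y/2)\cdot W_\eta\tau(T-y/2)\bigr)=0\quad\text{for all }\eta.\tag{2.2}$$

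We need two properties of the signs. First, with $\pi_j=(-1)^{\alpha_1+\dots+\alpha_j}$,
$$4m(\eta)=\sum_{j=1}^g\bigl((-1)^{\beta_j}-1\bigr)(\pi_{j-1}-\pi_j).$$
The $j$-th term is $\pm4$ if $\alpha_j=\beta_j=1$ and is zero otherwise. So $m(\eta)$ is an integer with the parity of $\alpha\cdot\beta$.

Second, the $4^g$ sign vectors $\sigma(\eta)$ are distinct, with $\sigma_{2g+2}=-1$ and $\prod\sigma_a=(-1)^{g+1}$. Up to an overall sign, they therefore exhaust the vectors with this product. Let $\Lambda_\eta$ be the set of indices carrying the less frequent sign (either sign if $m=0$). It has $g+1-2|m(\eta)|$ elements, and every set of such a size occurs.

## 3 Fermionic origin and symmetries

Let us relate (2.1) to [2, 3]. The $a$-th fermion field is $\gamma_aX_a(z)/\sqrt2$, where the $\gamma_a$ are anticommuting involutions and
$$X_a(z)f(T)=e^{\xi_a(T,z)}f(T-2[z^{-1}]_a).$$
Write $\mathcal S_a=\oint\frac{dz}{2\pi iz}X_a(z)\otimes X_a(-z)$. For odd $N$ the hierarchy is
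$$\sum_{a=1}^N(\gamma_a\otimes\gamma_a)\mathcal S_a(\tau\otimes\tau)=\tau\otimes\tau.$$
This is (2.1), with $\gamma_a=W_{\eta_a}$ for odd $a$ and $\gamma_a=iW_{\eta_a}$ for even $a$. For even $N$ the right hand side is zero and $\tau$ is a half-spinor. Multiplication by $\gamma_N\otimes\gamma_N$ again gives (2.1), because the $i\gamma_N\gamma_a$, $a<N$, are anticommuting involutions of the half-spin space.

The symmetries come from the operator [1]
$$X_a(\lambda,\mu)f(T)=e^{\xi_a(T,\lambda)-\xi_a(T,\mu)}f(T-2[\lambda^{-1}]_a+2[\mu^{-1}]_a).$$
It equals $1+\frac{\lambda-\mu}{\lambda+\mu}:\!X_a(\lambda)X_a(-\mu)\!:$, with fermionic normal ordering. For $h_a\in\mathbb C((\lambda^{-1}))$ define
$$\mathcal W_d[h]=\sum_{a=1}^N\operatorname*{Res}_{\lambda=\infty}h_a(\lambda)\,\partial_\lambda^dX_a(\lambda,\mu)\big|_{\mu=\lambda}\,d\lambda.\tag{3.1}$$
If $T_{a,n}$ has weight $n$, the weights of the terms of $\mathcal W_d[h]$ are bounded below, so it acts on formal power series.

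Up to a constant, each term is quadratic in the modes of one $X_a$. Its diagonal action therefore commutes with every $\mathcal S_b$, and clearly with the matrices $W_\eta$. Hence for $d\ge3$ the operator $\exp(\hbar^{d-2}\mathcal W_d[h])$ preserves the solutions of (2.1) in $V[[T,\hbar]]$.

## 4 Fay identities

Suppose that $L_\eta f=0$, and abbreviate $m=m(\eta)$, $\sigma_a=\sigma_a(\eta)$. We specialize $y$ by means of
$$e^{\xi_a(2[\lambda^{-1}]_a,z)}=\frac{\lambda+z}{\lambda-z},\qquad\oint\frac{dz}{2\pi iz}\frac{\lambda+z}{\lambda-z}h(z)=2h(\lambda)-h(\infty),$$
where $h$ is a power series in $z^{-1}$.

**1)** Let $E$ be a set of sectors, $y_a=2[\lambda_a^{-1}]_a$ and $y=\sum_{a\in E}y_a$. Then
$$2mf(y)+\sum_{a\in E}\sigma_a\bigl(f(y-2y_a)-f(y)\bigr)=0.\tag{4.1}$$

**2)** Let $y=2[\lambda^{-1}]_a$ and $y'=2[\mu^{-1}]_a$. The partial fraction expansion
$$\frac{(\lambda+z)(\mu+z)}{(\lambda-z)(\mu-z)}=1+\frac{\lambda+\mu}{\lambda-\mu}\left(\frac{\mu+z}{\mu-z}-\frac{\lambda+z}{\lambda-z}\right)$$
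gives
$$2mf(y+y')+\sigma_a\frac{\lambda+\mu}{\lambda-\mu}\bigl(f(y-y')-f(y'-y)\bigr)=0.\tag{4.2}$$

For the function in (2.2), these are Fay identities of the hierarchy. We shall apply them to its limit.

## 5 Dispersionless Hirota equations

For a series $F$ in the slow times $t=\hbar T$, write
$$D_a(\lambda)=\sum_{n\text{ odd}}\frac{\lambda^{-n}}n\partial_{t_{a,n}},\qquad K_{ab}(\lambda,\mu)=e^{4D_a(\lambda)D_b(\mu)F}.$$

### 5.1 Ansatz without phases

The direct analogue of the ansatz of [6] is
$$\tau(T)=e^{\hbar^{-2}\mathcal F(\hbar T,\hbar)}v(\hbar T,\hbar),\qquad F=\mathcal F|_{\hbar=0},$$
with $\mathcal F\in\mathbb C[[t,\hbar]]$, $v\in V[[t,\hbar]]$ and $v(0,0)\neq0$. Terms of $\mathcal F$ that are affine in $t$ are dropped, since they do not affect (2.1). We claim that *each sector is then coupled to at most one other*.

Choose $\eta$ with $v\cdot W_\eta v\ne0$ at the origin. Divide (2.2) by $e^{2\mathcal F/\hbar^2}$, write it as a series in $t,y,\hbar$, and put $\hbar=0$. The result is $L_\eta f=0$ for $f=\exp\frac14(y\cdot\partial_t)^2F$.

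Now use (4.1). The case $E=\emptyset$ gives $m=0$. The case $E=\{a,b\}$ gives $K_{ab}=1$ whenever $\sigma_a=\sigma_b$. For $E=\{a,b,c\}$ with $\sigma_b=\sigma_c=-\sigma_a$, we have $K_{bc}=1$, and (4.1) becomes
$$(K_{ab}^{-1}-1)(K_{ac}^{-1}-1)=0.$$
Thus $K_{ab}=1$ or $K_{ac}=1$ for any distinct $a,b,c$, as claimed.

It follows that $F$ is a sum of series in one sector or in two coupled sectors. Restricting $y$ to those sectors shows that each summand solves the limit equation for $N=1$ or $N=2$.

### 5.2 Ansatz with phases

We add slow variables $s=(s_1,\dots,s_g)$ and require that
$$\tau_\varepsilon(T)=\sum_{r\in\mathbb Z^g+\varepsilon/2}e^{4\pi i\,r\cdot\zeta}Z(T,r),\qquad Z(T,r)=e^{\hbar^{-2}\mathcal F(\hbar T,\hbar r,\hbar)},\tag{5.1}$$
solve (2.1) for all values of the phases $\zeta\in\mathbb C^g$. For $g=0$ this is the usual ansatz.

Here $\mathcal F\in\mathbb C[[t,s,\hbar]]$ is a quadratic form in $(t,s)$ plus terms of total degree at least three. The omitted terms would only shift $\zeta$ or give a trivial factor. Put
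$$F=\mathcal F|_{\hbar=0},\qquad B=\frac{\partial_s^2F}{4\pi i},\qquad u_a(\lambda)=\frac{D_a(\lambda)\partial_sF}{2\pi i},$$
and assume that $\operatorname{Im}B>0$ at the origin. Each Taylor coefficient of $Z$ in $(T,\hbar)$ is a Gaussian in $r$ times a polynomial, so (5.1) converges coefficientwise.

Label the two lattice points in (2.2) as $(\nu\pm k)/2$, with $\nu,k\in\mathbb Z^g+\alpha/2$. Then
$$\tau(T+y/2)\cdot W_\eta\tau(T-y/2)=\sum_\nu e^{\pi i\nu\cdot(\beta+4\zeta)}Z(T,\nu/2)^2f_\eta^\hbar(y;\hbar T,\hbar\nu/2),$$
where
$$f^\hbar_\eta(y;t,s)=\sum_ke^{\pi i\beta\cdot k}\exp\frac{\mathcal F(t+\frac{\hbar y}2,s+\frac{\hbar k}2)+\mathcal F(t-\frac{\hbar y}2,s-\frac{\hbar k}2)-2\mathcal F(t,s)}{\hbar^2}$$
is a power series in $y,t,s,\hbar$.

Taking Fourier coefficients in $\zeta$, we see that (2.2) holds exactly when $L_\eta f^\hbar_\eta$ vanishes at $(t,s)=(\hbar T,\hbar\nu/2)$ for all $\nu$. Its Taylor coefficients are polynomials in $\nu$, so this means $L_\eta f_\eta^\hbar=0$ identically. At $\hbar=0$ we obtain
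$$L_\eta f_\eta=0,\qquad f_\eta(y)=e^{\frac14(y\cdot\partial_t)^2F}\,\theta[\eta]\Bigl(\frac{(y\cdot\partial_t)\partial_sF}{4\pi i}\Bigr),\tag{5.2}$$
where
$$\theta[\eta](u)=\sum_{k\in\mathbb Z^g+\alpha/2}e^{\pi i\,k\cdot Bk+2\pi i\,k\cdot(u+\beta/2)}.$$
If $\mathcal F$ is quadratic, then $f^\hbar_\eta=f_\eta$, and (5.2) is equivalent to (2.1).

### 5.3 Four types of equations

We apply Section 4 to $f_\eta$, which has parity $(-1)^{m(\eta)}$.

**1)** Equation (4.1) with $E=\emptyset$ gives
$$\theta[\eta](0)=0\qquad\text{if }m(\eta)\ne0.\tag{5.3}$$

**2)** With $E=\{a\}$ it gives
$$\theta[\eta](u_a(\lambda))=0\qquad\text{if }m(\eta)=-\sigma_a(\eta).\tag{5.4}$$

**3)** If $m(\eta)=\sigma_a(\eta)$, equation (4.2) gives
$$\theta[\eta]\bigl(u_a(\lambda)-u_a(\mu)\bigr)=\frac{\mu-\lambda}{\mu+\lambda}\,e^{4D_a(\lambda)D_a(\mu)F}\,\theta[\eta]\bigl(u_a(\lambda)+u_a(\mu)\bigr).\tag{5.5}$$

**4)** If $a\ne b$, $m(\eta)=0$ and $\sigma_a(\eta)=\sigma_b(\eta)$, equation (4.1) with $E=\{a,b\}$ gives
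$$\theta[\eta]\bigl(u_a(\lambda)-u_b(\mu)\bigr)=e^{4D_a(\lambda)D_b(\mu)F}\,\theta[\eta]\bigl(u_a(\lambda)+u_b(\mu)\bigr).\tag{5.6}$$

We call (5.3)–(5.6) the *dispersionless Hirota equations* of the $N$-BKP hierarchy.

A series $F\in\mathbb C[[t,s]]$ without affine terms is called *regular* if, at the origin:

- $\operatorname{Im}B>0$;
- $\theta[\eta](0)\ne0$ whenever $m(\eta)=0$;
- no series $u_a(\lambda)$ is zero.

These are open conditions on the quadratic part. The second is automatic for $g=1$. The third excludes decoupled sectors, as (5.6) shows.

**Theorem.** *Let $N\ge3$ and let $F$ be regular. The following are equivalent.*

*(a) $F=\mathcal F|_{\hbar=0}$ for a series $\mathcal F$ such that (5.1) solves the $N$-BKP hierarchy for all $\zeta$.*

*(b) $F$ satisfies the dispersionless Hirota equations (5.3)–(5.6).*

*(c) $F$ satisfies the Hamilton–Jacobi equations (6.2) on a formal family of smooth hyperelliptic curves of genus $g$.*

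We have proved (a)⇒(b). Section 6 proves (b)⇒(c), and Section 8 proves (c)⇒(a).

For example, let $N=4$. Equations (5.3) and (5.4) impose nothing, and (5.5) contains Jacobi's $\theta_1$. Equation (5.6) contains $\theta_j$, $j=2,3,4$, when $\{a,b\}$ is $\{1,j\}$ or its complement. By the heat equation its first term is
$$F_{t_{a,1}t_{b,1}}=-2F_{t_{a,1}s}F_{t_{b,1}s}\,\frac{d\log\theta_j(0)}{dF_{ss}},$$
an equation of the class studied in [20]. For $N=7,8$, (5.3) is the vanishing of one even theta constant of genus three. Cléry and Ferapontov [21] identified this as the generic integrable equation of dispersionless Hirota type in three variables.

## 6 Hamilton–Jacobi equations

### 6.1 Curves and differentials

Let $C$ be a double cover of the $x$-line with distinct finite branch points $c_1,\dots,c_{2g+2}$, ramification points $P_a$ and involution $\iota$. Choose a symplectic homology basis $\mathsf a_j,\mathsf b_j$. Let $\omega_j$ be the normalized holomorphic differentials, $B(c)$ the period matrix, and $A$ the Abel map based at $P_{2g+2}$. We call $C$ *marked* if
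$$A(P_a)\equiv\tfrac12\bigl(B(c)\alpha_a+\beta_a\bigr),\qquad\eta_a=(\alpha_a,\beta_a).$$
We use the following known facts.

**(F1)** A matrix in the Siegel upper half space is the period matrix of a marked curve if and only if $\theta[\eta](0)$ vanishes exactly for $m(\eta)\ne0$ ([16, IIIa, 6.7 and 9.1], [17, Theorem 2.6.1]). In Mumford's notation, $\{a:\sigma_a(\eta_S)=1\}=S\circ U$. By Torelli's theorem and Thomae's formula, these matrices form a complex submanifold. The branch points are local coordinates on it once we fix the last three.

**(F2)** Put $\kappa_\eta=\sum_{a\in\Lambda_\eta}P_a+2(|m(\eta)|-1)P_1$. For a divisor $M$ of degree zero on a marked curve, $\theta[\eta](A(M))=0$ if and only if $h^0(\kappa_\eta+M)>0$ [16, IIIa, §§5–6].

**(F3)** Let $|m(\chi)|=1$. On $C\times C$, the function $\theta[\chi](A(P)-A(Q))$ vanishes simply on the diagonal and on $P=P_a$ and $Q=P_a$ for $a\in\Lambda_\chi$, and nowhere else. The differential $\omega_\chi=\sum_j\partial_j\theta[\chi](0)\,\omega_j$ has divisor $2\kappa_\chi$. The kernel
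$$\mathfrak B(P,Q)=d_Pd_Q\log\theta[\chi](A(P)-A(Q))$$
is the normalized bidifferential of the second kind, independent of $\chi$ [18, Chapter II].

Near $P_a$ use the coordinate $w=(x-c_a)^{1/2}$, and put $U_a(c,w)=\int_{P_a}^P\omega$. This is odd in $w$. By (F3),
$$\theta[\chi]\bigl(U_a(c,w)-U_a(c,w')\bigr)=(w-w')(ww')^k\times\text{unit},\tag{6.1}$$
where $k\in\{0,1\}$ and $(-1)^k=m(\chi)\sigma_a(\chi)$.

A *local parameter* at $P_a$ is an odd formal series $w=w_a(\lambda)=w_{a,1}\lambda^{-1}+w_{a,3}\lambda^{-3}+\cdots$ with $w_{a,1}$ invertible. We refer to $(c,w_1,\dots,w_N)$ as the *data*. In a formal family the data are power series in $(t,s)$.

Let $t_I$ run over the variables $t_{b,n}$ and $s_j$. Let $d\Omega_{b,n}$ be the differential with zero $\mathsf a$-periods whose only pole is at $P_b$, with principal part $d(\lambda^n)$. Put $d\Omega_{s_j}=-4\pi i\,\omega_j$. The $d\Omega_I$ are odd under $\iota$. Denote by $\Omega_I^a(\lambda)$ the odd primitive of $d\Omega_I$ at $P_a$.

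With $S_a(\lambda)=\xi_a(t,\lambda)-2D_a(\lambda)F$, the Hamilton–Jacobi equations for a family of marked curves are
$$\partial_{t_I}S_a(\lambda)=\Omega^a_I(\lambda)\quad\text{for all }I\text{ and }a\le N,\qquad B=B(c).\tag{6.2}$$
The abelian integrals take the place of the Faber polynomials in [6].

### 6.2 How to recover the curve

**Lemma.** *On a marked curve, suppose that $\theta[\eta](u)=0$ whenever $m(\eta)=-\sigma_a(\eta)$. Then $u\equiv A(P)-A(P_a)$ for some $P\in C$.*

*Proof.* Write $u\equiv A(M-P_a)$ with $\deg M=1$, and suppose that $h^0(M)=0$. By Riemann–Roch, $g\ge2$ and $h^0(K_C-M)=g-2$.

We choose distinct indices $b_1,\dots,b_{g-2}$, different from $a$, so that subtracting each $P_{b_i}$ lowers this dimension by one. This is possible because after $j$ steps a nonzero section has $2g-3-j$ zeros, while $2g+1-j$ indices remain.

The divisor $M+\sum P_{b_i}$ has degree $g-1$, so Riemann–Roch now gives $h^0(M+\sum P_{b_i})=0$. Take $\eta$ with $\Lambda_\eta=\{a,b_1,\dots,b_{g-2}\}$. Then $m(\eta)=-\sigma_a(\eta)$, but $\theta[\eta](u)\ne0$ by (F2). This is a contradiction. ∎

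Assume (b), and regard (5.3) and (5.4) as analytic equations for $(B,u)$ near $(B|_{t=s=0},0)$. By regularity, (F1) and the lemma, their zero set lies in the image of the embedding
$$(c,w)\mapsto\bigl(B(c),U_a(c,w)\bigr).\tag{6.3}$$
By the analytic Nullstellensatz, any germ vanishing on this image has a power in the ideal of the equations. Since $\mathbb C[[t,s,\lambda^{-1}]]$ is a domain, the germ vanishes on our formal solution. Hence there are unique series $c$ and $w_a$ with
$$B=B(c),\qquad u_a(\lambda)=U_a(c,w_a(\lambda)).\tag{6.4}$$
Uniqueness shows that $w_a$ is odd.

It remains to see that $w_a$ is a local parameter. At the origin it is nonzero, say of leading order $\lambda^{-l}$. Choose $\eta$ with $m(\eta)=\sigma_a(\eta)$. By (6.1), the leading terms of (5.5) are
$$(\mu+\lambda)(\lambda^{-l}-\mu^{-l})=(\mu-\lambda)(\lambda^{-l}+\mu^{-l}).$$
This says $\lambda^{1-l}=\mu^{1-l}$, so $l=1$.

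Since $\partial_sS_a=-4\pi i\,u_a$, relation (6.4) is the part of (6.2) that concerns $s$.

### 6.3 How to derive the remaining equations

Let $P$ and $Q$ have parameters $\lambda$ and $\mu$ at $P_a$ and $P_b$. Put $\mathfrak B^-(P,Q)=\mathfrak B(P,Q)-\mathfrak B(P,\iota Q)$. Given (6.4), we show that (5.5) and (5.6) are equivalent to
$$\mathfrak B^-=\delta_{ab}\Bigl(\frac1{(\lambda-\mu)^2}+\frac1{(\lambda+\mu)^2}\Bigr)d\lambda\,d\mu+4\,d_\lambda d_\mu D_a(\lambda)D_b(\mu)F.\tag{6.5}$$

**1)** Let $a=b$. For any $\chi$ with $|m(\chi)|=1$, consider
$$m(\chi)\sigma_a(\chi)\,\frac{\mu+\lambda}{\mu-\lambda}\,\frac{\theta[\chi](u_a(\lambda)-u_a(\mu))}{\theta[\chi](u_a(\lambda)+u_a(\mu))}=K_{aa}(\lambda,\mu).\tag{6.6}$$
This is (5.5) when $m(\chi)=\sigma_a(\chi)$. By (6.1), both sides are power series in $\lambda^{-1},\mu^{-1}$ with constant term 1. Their logarithms are odd in each variable, so applying $d_\lambda d_\mu\log$ loses no information. By (F3), the result is (6.5).

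**2)** Let $a\ne b$, and take $\eta$ as in (5.6). Such an $\eta$ exists because $g\ge1$. Put $\chi=\eta+\eta_a+\eta_b$. Up to an overall sign, $\sigma(\chi)$ differs from $\sigma(\eta)$ exactly at $a$ and $b$, so $|m(\chi)|=1$. The functions $\theta[\eta](u_a(\lambda)-u_b(\mu))$ and $\theta[\chi](A(P)-A(Q))$ differ by the exponential of an affine function. Since $\theta[\eta](0)\ne0$, the argument of case 1) applies.

Finally, use the standard expansion at $Q=P_b$,
$$\mathfrak B^-(P,Q)=-2\sum_{n\text{ odd}}d\Omega_{b,n}(P)\,d(\mu^{-n}/n).$$
The rational term of (6.5) has the same expansion with $d(\lambda^n)$ in place of $d\Omega_{b,n}$. Thus (6.5) is equivalent to
$$d\Omega_{b,n}=d_\lambda\bigl(\delta_{ab}\lambda^n-2D_a(\lambda)\partial_{t_{b,n}}F\bigr)=d_\lambda\partial_{t_{b,n}}S_a(\lambda).$$
Taking odd primitives completes the proof of (b)⇒(c).

For later use, recall Riemann's bilinear relation for differentials without residues:
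$$2\pi i\sum\operatorname{Res}\Bigl(\int\psi\Bigr)\phi=\sum_j\Bigl(\oint_{\mathsf a_j}\psi\oint_{\mathsf b_j}\phi-\oint_{\mathsf b_j}\psi\oint_{\mathsf a_j}\phi\Bigr).\tag{6.7}$$
Together with (6.2), the case $\psi=\omega_j$ gives
$$\oint_{\mathsf b_j}d\Omega_I=-\partial_{t_I}\partial_{s_j}F.\tag{6.8}$$

## 7 Dispersionless Lax equations

Fix a sector $a$. Let $\lambda=\mathcal L_a(p)$ be the inverse of $p=\partial_{t_{a,1}}S_a(\lambda)$, and put $\mathcal B_I^a(p)=\Omega^a_I(\mathcal L_a(p))$. Equation (6.2) gives $\partial_{t_I}p=\partial_{t_{a,1}}\Omega_I^a$ at fixed $\lambda$. By the chain rule,
$$\partial_{t_I}\mathcal L_a=\frac{\partial\mathcal B^a_I}{\partial p}\frac{\partial\mathcal L_a}{\partial t_{a,1}}-\frac{\partial\mathcal B^a_I}{\partial t_{a,1}}\frac{\partial\mathcal L_a}{\partial p}.$$
The two Poisson brackets of [6] are thus replaced by $N$ brackets, one for each sector.

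## 8 Reconstruction of tau functions

We now assume (c) and construct $\mathcal F$ degree by degree.

### 8.1 Quadratic part

We first prove (5.2) at the origin. If $N$ is odd, choose any local parameter at $P_{2g+2}$, enlarge the Hessian of $F$ by (6.4) and (6.5), and set the new entries of $y$ to zero at the end. So let $N=2g+2$.

Fix $\eta$, a characteristic $\chi$ with $|m(\chi)|=1$, and a vector $y$ with finitely many nonzero entries. Let $\Omega$ be the primitive of $\sum y_{a,n}d\Omega_{a,n}$ that is odd at $P_{2g+2}$. By (6.8), its $\mathsf b$-periods are $-4\pi iv$, where $v=(y\cdot\partial_t)\partial_sF/4\pi i$. Define
$$\varpi=e^{\Omega(P)}\,Y(2A(P))\,\omega_\chi(P),\qquad Y(u)=\frac{\theta[\eta](v-u)}{\theta[\chi](u)}.$$
For $p,q\in\mathbb Z^g$, quasi-periodicity gives
$$Y(u+Bp+q)=(-1)^{\langle(p,q),\eta+\chi\rangle}e^{2\pi i\,p\cdot v}\,Y(u).\tag{8.1}$$

Along a cycle on which $A$ increases by $Bp+q$, the factor $Y(2A)$ is multiplied by $e^{4\pi ip\cdot v}$ and $e^\Omega$ by its inverse. So $\varpi$ is single-valued. By (F3), $\theta[\chi](A(P)-A(\iota P))$ has divisor $\sum_aP_a+2\kappa_\chi$. Hence $\varpi$ is holomorphic away from the points $P_a$.

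The branches of $A$ reached at $P_a$ along a path and along its image under $\iota$ have opposite constant terms. The same holds for $\Omega$. Twice these constant terms are therefore periods over a common cycle. Thus near $P_a$,
$$2A=Bp+q+2u_a(\lambda),\qquad\Omega=-2\pi i\,p\cdot v+(y\cdot\partial_t)S_a(\lambda),$$
with $(p,q)\equiv\eta_a$ modulo 2. Also, (6.2) implies (6.6), whose limit $\mu\to\lambda$ is
$$\frac{\omega_\chi}{\theta[\chi](2u_a(\lambda))}=-\frac12m(\chi)\sigma_a(\chi)\,e^{4D_a(\lambda)^2F}\,\frac{d\lambda}\lambda.$$

Combining these formulas with (8.1), we find at $P_a$ that
$$\begin{aligned}\varpi&=-\frac{m(\chi)}2\,\sigma_a(\eta)\,e^{(y\cdot\partial_t)S_a+4D_a(\lambda)^2F}\,\theta[\eta](v-2u_a)\,\frac{d\lambda}\lambda\\&=-\frac{m(\chi)}2\,e^{-\frac14(y\cdot\partial_t)^2F}\,\sigma_a(\eta)\,e^{\xi_a(y,\lambda)}f_\eta(y-4[\lambda^{-1}]_a)\,\frac{d\lambda}\lambda.\end{aligned}$$
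Each Taylor coefficient of $\varpi$ in $y$ is a meromorphic differential, and its residues may be computed in a formal parameter. The residue theorem gives $L_\eta f_\eta=0$. By Section 5.2, the quadratic part of $F$ defines an exact solution (5.1).

### 8.2 How the Hessian varies

Equations (6.2) express each $F_{IJ}=\partial_{t_I}\partial_{t_J}F$ as a holomorphic function of finitely many coordinates of the data. We need a formula of Rauch type for its differential.

Given a variation of the data, let $\delta$ denote the derivative at fixed $\lambda$ and $\delta'$ the derivative at fixed $x$. The differential $\psi=\delta'd\Omega_I$ is meromorphic, with poles only at $P_1,\dots,P_N$. Its $\mathsf a$-periods vanish, and by (6.8) its $\mathsf b$-periods are $-\delta F_{Is_j}$. Its odd primitive at $P_a$ is
$$-2\sum_n\frac{\lambda^{-n}}n\,\delta F_{I,(a,n)}+(\delta'\lambda)\,\partial_\lambda\Omega_I^a.$$

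Apply (6.7) with $\phi=d\Omega_J$. For $J=(b,n)$, the first sum contributes the residue $2\delta F_{IJ}$ and the period side is zero. For $J=s_j$, that sum contributes nothing and the period side is $-4\pi i\,\delta F_{IJ}$. In both cases
$$\delta F_{IJ}=-\frac12\sum_{a=1}^N\operatorname*{Res}_{P_a}\,(\delta'\lambda)\,\frac{d\Omega_I\,d\Omega_J}{d\lambda}.\tag{8.2}$$
In particular, $\delta F_{IJ}$ is a linear function of the product $d\Omega_I\,d\Omega_J$.

### 8.3 How to compare two solutions

Let $F$ and $F'$ satisfy (c) and agree in degrees below $d$, where $d\ge3$. Let $G$ be the part of degree $d$ of $F-F'$.

On the curve at the origin, the $d\Omega_I$ form a basis of the space $\mathcal H$ of odd differentials with poles only at $P_1,\dots,P_N$. We identify $(t,s)$ with $\phi=\sum t_I\,d\Omega_I$. We claim that
$$G(\phi)=\sum_{a=1}^N\operatorname*{Res}_{P_a}h_a(\lambda)\Bigl(\frac\phi{d\lambda}\Bigr)^d\,d\lambda\tag{8.3}$$
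for some $h_a\in\mathbb C((\lambda^{-1}))$.

The two Hessians agree in degrees below $d-2$. So do the two families of data, since (6.3) is an embedding. Every coefficient of the Hessian of $G$ is therefore a first variation of the form (8.2). Hence the symmetric multilinear form $G(\phi_1,\dots,\phi_d)$ depends on any two of its arguments only through their product.

Let $\phi_0$ be a holomorphic differential with divisor $(2g-2)P_1$. Then $\mathcal H=\mathcal R\phi_0$, where $\mathcal R$ is the ring of rational functions of $x$ with poles only at $c_1,\dots,c_N$. Moving one factor at a time gives
$$G(r_1\phi_0,\dots,r_d\phi_0)=G(r_1\cdots r_d\,\phi_0,\phi_0,\dots,\phi_0)=\ell(r_1\cdots r_d)$$
for a linear form $\ell$ on $\mathcal R$.

An element of $\mathcal R$ is determined by its polynomial parts in $\lambda$ at the points $P_a$. Every linear form on $\mathbb C[\lambda]$ is a residue against a series in $\lambda^{-1}$. Thus $\ell(r)=\sum_a\operatorname{Res}\ell_a(\lambda)\,r\,d\lambda$ for suitable series $\ell_a$. Taking $h_a=\ell_a\,(\phi_0/d\lambda)^{-d}$ proves (8.3).

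### 8.4 How to add higher terms

Suppose that $\mathcal F'$ defines a solution (5.1), and that $F'=\mathcal F'|_{\hbar=0}$ agrees with $F$ in degrees below $d$. Section 8.1 provides such a series for $d=3$. By the implications already proved, $F'$ satisfies (c). We may therefore take $h$ from (8.3).

Apply $\exp(\rho\,\hbar^{d-2}\mathcal W_d[h])$ to this solution, where $\rho$ is a parameter. By Section 3 the result is again a solution. The operator acts on each $Z(T,r)$ separately, and we must check that it preserves the form of $Z$.

For $Z=e^{\mathcal F/\hbar^2}$ we have $Z^{-1}X_a(\lambda,\mu)Z=e^{\Sigma_a/\hbar}$, where
$$\Sigma_a=\xi_a(t,\lambda)-\xi_a(t,\mu)+\hbar^{-1}\bigl(e^{-2\hbar D_a(\lambda)+2\hbar D_a(\mu)}-1\bigr)\mathcal F.$$
The linear equation $\partial_\rho Z=\hbar^{d-2}\mathcal W_d[h]Z$ thus becomes
$$\partial_\rho\mathcal F=\sum_a\operatorname{Res}h_a(\lambda)\,(\hbar\partial_\lambda)^de^{\Sigma_a/\hbar}\big|_{\mu=\lambda}\,d\lambda.\tag{8.4}$$

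Since $\Sigma_a$ vanishes at $\mu=\lambda$, the derivative in (8.4) is a sum of terms $\hbar^{d-j}$ times a product of $j$ derivatives of $\Sigma_a$, with $1\le j\le d$. The series $\Sigma_a$ starts in total degree one in $(t,s,\hbar)$. Its part of degree $k$ involves only the part of $\mathcal F$ of degree $k+1$.

Consequently the right hand side of (8.4) starts in degree $d$. Its part of degree $k$ involves only parts of $\mathcal F$ of degree at most $k-d+2<k$. So (8.4) with initial value $\mathcal F'$ can be integrated degree by degree, polynomially in $\rho$. By uniqueness for the linear equation, this solution represents the transformed $Z$.

At $\hbar=0$, the right hand side of (8.4) is $\sum_a\operatorname{Res}h_a\,(\partial_\lambda S_a)^d\,d\lambda$. By (6.2), the part of $d_\lambda S_a$ linear in $(t,s)$ is $\phi$. The term of degree $d$ is therefore $G$, by (8.3). At $\rho=1$ we obtain a solution whose limit agrees with $F$ through degree $d$.

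Repeat this for $d=3,4,\dots$. The $d$-th step changes $\mathcal F$ only in degrees at least $d$, and $\tau$ only by $O(\hbar^{d-2})$. The process converges as a formal series and gives (a). This completes the proof of the theorem. ∎

The construction also describes all regular solutions. Their quadratic part is given by a marked curve with $N$ local parameters, and in each degree $d\ge3$ one linear form on $\mathcal R$ is free. In particular $\partial_s^3F$ can be nonzero, so the curve does move.
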